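# Gaussian comparison for extreme eigenvalues of sample covariance matrices and other semidefinite sums: the optimal error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extreme eigenvalues of a sum of independent $d\times d$ random matrices are close to those of the Gaussian matrix with the same mean and covariance. The available error bounds involve the weak variance $\sigma_*^2$, a bound $R$ on the summands, and a mixed term that grows with the much larger matrix variance $\sigma^2$. This paper removes the mixed term for identically distributed semidefinite summands and for randomly weighted sums of fixed semidefinite matrices. For summands of bounded rank, the error is at most a constant times $\sigma_*(\log d)^{1/2}+R\log d$, and the order $R\log d$ cannot be improved. Arbitrary rank costs one more logarithm in the second term. As a consequence, the expected operator norm error of the sample covariance of any bounded random element of a Hilbert space is determined up to a dimension-free remainder of the same form.

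*Keywords:* Concentration inequalities, Covariance estimation, Functional data, Random matrices, Universality

*2020 MSC:* Primary 60B20, Secondary 60E15, 62H12

## 1. Introduction

Sums of independent semidefinite matrices arise whenever a covariance is estimated or a large matrix is subsampled. The inequalities of Rudelson [13] and Tropp [15] bound their extreme eigenvalues with almost no distributional assumptions, and versions exist for random elements of a Hilbert space [11]. However, the leading term of these bounds can be too large by a factor $(\log d)^{1/2}$. Much more is known in the Gaussian case, both for sample covariances of Gaussian vectors [9] and for matrices with jointly Gaussian entries [2]. Recent work has therefore compared a general sum $Y$ with the Gaussian matrix $Z$ that has the same mean and covariance.

Three results describe the state of this problem. Let $L=\log(ed)$, let $R$ bound the summands, and let $\sigma^2$ and $\sigma_*^2$ be the matrix and weak variances defined in Section 2. Brailovskaya and van Handel [5] showed that, with high probability, the spectra of $Y$ and $Z$ differ by at most a constant times
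$$
\sigma_*L^{1/2}+R^{1/3}\sigma^{2/3}L^{2/3}+RL. \tag{1}
$$
Tropp [17] gave an upper bound for $\lambda_{\max}(Y)$ in which the middle term is replaced by $(R\phi L)^{1/2}$. Here $\phi=E\lambda_{\max}(Z-EZ)$ is typically of order $\sigma$, up to logarithms. For positive semidefinite summands that are either identically distributed or random multiples of fixed matrices, Tropp [16] gave a lower bound for $\lambda_{\min}(Y)$ with no middle term. That argument uses the favorable sign of the higher cumulants, and so applies in one direction at one edge of the spectrum. It appears to have remained open whether a term growing with $\sigma$ is needed in the other three inequalities, even for the largest eigenvalue of a sample covariance matrix. The question matters because this term usually dominates. For $n$ isotropic vectors of length $d^{1/2}$, it has order $(d/n)^{2/3}$ in [5] and $(d/n)^{3/4}$ in [17], up to logarithms, whereas the Marchenko–Pastur law suggests $d/n$.

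This paper shows that no such term is needed. In both models of [16], in both directions, at both edges, and after an arbitrary deterministic shift, the error is at most a constant times
$$
\sigma_*L^{1/2}+\min(r,L)\,RL,
$$
where $r$ bounds the rank of the summands (Theorem 3). For bounded rank the second term is optimal (Theorem 4). Corollaries 1 and 2 give the consequences for covariance estimation in finite and infinite dimensions.

The argument has a parallel in the analysis of high-dimensional functional data by Petersen [12]. There, following Bernstein, each moment of order $\nu$ is bounded by a variance times the $(\nu-2)$-th power of an envelope (Remark 2 of [12]). The resulting exponential tails are combined by a union bound, which needs no information about the dependence between components. Variance and envelope then occupy separate terms of the rate, and this is the separation missing from (1). Similar steps appear here. Through a theorem of Stahl [14], first applied to matrix concentration in [16], the moment factorization reduces all higher cumulants to one third derivative. That derivative is then bounded by the norm of a matrix sum whose coefficients are the random degrees of a Hermite expansion. These degrees have an intractable joint law, but their partial sums have exponential tails, so a union bound applies. The family over which the union is taken comes from mistake bounds in online learning, a device related to [1, 18, 19].

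For maxima of sums of random vectors, which correspond to diagonal matrices, an analogous improvement to a nearly root-$n$ rate was obtained recently in Kolmogorov distance [6, 10], following [7]. The present results add nothing in that case, where $\sigma_*\ge\sigma$. They concern the noncommutative regime $\sigma_*\ll\sigma$.

Section 2 defines the models. Sections 3 and 4 state the results for exponential traces and for eigenvalues, respectively. Section 5 discusses their limitations, and Section 6 contains all proofs.

## 2. Methodology

All matrices are real, symmetric, and $d\times d$ with $d\ge2$, unless stated otherwise. Write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $|u|$ for the norm of a vector, and $|X|=(X^2)^{1/2}$ for a matrix. A matrix is *semidefinite* if $X\succeq0$ or $X\preceq0$. The letter $C$ denotes universal constants, and $L=\log(ed)$.

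Let $A$ be deterministic, let $W_1,\ldots,W_n$ be independent, and set
$$
Y=A+\sum_{i=1}^nW_i .
$$
Let $Z$ be the matrix with jointly Gaussian entries that have the same means and covariances as those of $Y$. Define
$$
\sigma^2=\big\|E(Y-EY)^2\big\|,\qquad \sigma_*^2=\sup_{|u|=1}\sum_{i=1}^nE(u^\top W_iu)^2 .
$$
As in [16], the weak variance is formed from uncentered second moments. The trivial case $\sigma_*=0$ is excluded. By convexity,
$$
\sum_{i=1}^nE\{\operatorname{tr}(wW_i)\}^2\le\sigma_*^2\quad\text{whenever } w\succeq0,\ \operatorname{tr}w\le1. \tag{2}
$$

### 2.1. Sampling Designs

**Definition 1.** The summands follow an *identically distributed* (ID) design if $W_1,\ldots,W_n$ have a common law.

**Definition 2.** The summands follow a *random weight* (RW) design if $W_i=\xi_iB_i$, where the $B_i\succeq0$ are deterministic and the $\xi_i$ are independent real variables with mean zero.

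The weights in Definition 2 may have different laws. Weights with nonzero means are covered by moving the means into $A$.

### 2.2. Technical Assumptions on Model Parameters

- **A1** The summands follow an ID or an RW design.
- **A2** Almost surely, each $W_i$ is semidefinite and $\|W_i\|\le R$.
- **A3** Almost surely, $\operatorname{tr}|W_i|\le rR$ for each $i$, where $r\ge1$.

Put $\theta=\min(r,L)$. Assumption A3 only defines $r$. It always holds with $r=d$, and it holds with any bound $r$ on the ranks. Nothing is assumed about the dependence among the entries of a summand.

## 3. Exponential Traces

Write $\partial_B^3\operatorname{tr}e^H$ for the third derivative of $s\mapsto\operatorname{tr}e^{H+sB}$ at zero. The central estimate concerns Gaussian matrices only. The results of this section are proved in Section 6.2, using lemmas from Section 6.1.

**Theorem 1.** *Let $B_1,\ldots,B_m\succeq0$ satisfy $\|B_j\|\le R$ and $\operatorname{tr}B_j\le rR$. Let $v_1,\ldots,v_m>0$ satisfy*
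$$
\sup_{|u|=1}\sum_{j=1}^mv_j(u^\top B_ju)^2\le L. \tag{3}
$$
*Put $G=\sum_jv_j^{1/2}g_jB_j$, where the $g_j$ are independent standard normal variables. Then, for every $A$,*
$$
0\le\sum_{j=1}^mv_j\,E\,\partial_{B_j}^3\operatorname{tr}e^{A+G}\le1200\,\theta RL\;E\operatorname{tr}e^{A+G}.
$$

**Remark 1.** A direct application of trace inequalities gives a bound with $R\|EG^2\|$ in place of $\theta RL$, and this leads to the middle term of (1). Under (3), $\|EG^2\|$ can be as large as a multiple of $dL$.

**Theorem 2.** *Under assumptions A1–A3, for $0<\beta\le\beta_0=\min\{1/(16R),\,L^{1/2}/\sigma_*\}$,*
$$
\left|\log E\operatorname{tr}e^{\beta Y}-\log E\operatorname{tr}e^{\beta Z}\right|\le C\left(\beta\theta RL+1+\beta^2\sigma_*^2\right).
$$
*Under an RW design, the last two terms can be omitted.*

## 4. Extreme Eigenvalues

The results of this section are proved in Section 6.4, using a lemma from Section 6.3.

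### 4.1. Gaussian Comparison

**Theorem 3.** *Under assumptions A1–A3,*
$$
\left|E\lambda_{\max}(Y)-E\lambda_{\max}(Z)\right|\le C\left(\sigma_*L^{1/2}+\theta RL\right).
$$
*Moreover, for every $t\ge0$, with probability at least $1-2e^{-t}$,*
$$
\left|\lambda_{\max}(Y)-E\lambda_{\max}(Z)\right|\le C\left\{\sigma_*(L+t)^{1/2}+R(\theta L+t)\right\}.
$$
*Both statements also hold with $\lambda_{\min}$ or $\|\cdot\|$ in place of $\lambda_{\max}$.*

**Remark 2.** The tail bound does not follow from the first inequality and Talagrand's inequality. The variance term in the latter includes $R\,E\|Y-EY\|$, which would bring back a dependence on $\sigma$. Lemma 5 avoids this.

The next result shows that neither the logarithm nor the power of $R$ in the term $RL$ can be improved. Write $\Delta=E\lambda_{\max}(Y)-E\lambda_{\max}(Z)$.

**Theorem 4.**

(i) *For every $K>0$ there is $c>0$ such that, for all large $d$, some RW design with rank-one summands has $\Delta\ge K\sigma_*L^{1/2}+cRL$.*

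(ii) *For every $\gamma\in(0,1)$ there is a sequence of ID designs with rank-one summands for which $\sigma_*L^{1/2}\to0$, $R\to\gamma$, $\sigma\to\gamma^{1/2}$, and $\liminf\Delta/R\ge1$.*

### 4.2. Covariance Estimation

Let $x,x_1,\ldots,x_n$ be independent and identically distributed, with $|x|^2\le M$ almost surely. Define
$$
\Sigma=E(x\otimes x),\qquad\hat\Sigma=\frac1n\sum_{i=1}^nx_i\otimes x_i,\qquad\kappa^2=\sup_{|u|=1}E\langle x,u\rangle^4 .
$$
Let $\Gamma$ be centered Gaussian with the covariance of $x\otimes x$.

**Corollary 1.** *Let $x$ take values in $\mathbb R^d$. For every $A$ and $t\ge0$, with probability at least $1-2e^{-t}$,*
$$
\left|\lambda_{\max}(A+\hat\Sigma)-E\lambda_{\max}\big(A+\Sigma+n^{-1/2}\Gamma\big)\right|\le C\left\{\kappa\left(\frac{L+t}n\right)^{1/2}+\frac{M(L+t)}n\right\}.
$$
*The same holds for $\lambda_{\min}$ and $\|\cdot\|$. The corresponding expectations differ by at most the right-hand side with $t=0$.*

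**Corollary 2.** *Let $x$ take values in a separable real Hilbert space, and let $n\ge2$. Then*
$$
\left|E\|\hat\Sigma-\Sigma\|-\frac{E\|\Gamma\|}{n^{1/2}}\right|\le C\left\{\kappa\left(\frac{\log n}n\right)^{1/2}+\frac{M\log n}n\right\}.
$$

**Remark 3.** Suppose that $\|\Sigma\|=1$ and $\kappa$ is bounded, so that $M$ plays the role of the effective rank and $\sigma^2\le M/n$. Ignoring logarithms, the bounds compare as follows.

| Result | Error | Range in which the error is $n^{-1/2}$ |
|---|---|---|
| [5] | $n^{-1/2}+(M/n)^{2/3}$ | $M\lesssim n^{1/4}$ |
| [17], one-sided | $n^{-1/2}+(M/n)^{3/4}$ | $M\lesssim n^{1/3}$ |
| Corollaries 1 and 2 | $n^{-1/2}+M/n$ | $M\lesssim n^{1/2}$ |

**Remark 4.** The corollaries assume no equivalence of moments. In the setting of [12], $x_i$ may be the vector of $p$ presmoothed curves of subject $i$, provided that these vectors are identically distributed and bounded. The dependence among the curves and the number of observations per curve then affect the remainder only through $\kappa$ and $M$. The target $\Sigma$ is the second moment operator of the presmoothed curves.

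## 5. Discussion

For sample covariance matrices, and for other bounded-rank sums in the two designs, the distance to the Gaussian model is no larger than the weak fluctuation $\sigma_*L^{1/2}$ plus the term $RL$ already present in the matrix Bernstein inequality. Any estimate of an extreme eigenvalue of the Gaussian model transfers at this cost.

Several questions are not resolved. For summands of large rank, the bound $RL^2$ exceeds the lower bound of Theorem 4 by one logarithm. Semidefiniteness is used in Lemmas 1 and 3, and the proof does not cover indefinite summands, arbitrary non-identical laws, or interior spectral edges. In those cases [5, 17] remain the relevant results. Finally, a term in $\sigma_*$ is unavoidable in the tail bound, but it is not shown here to be necessary in the comparison of expectations.

## 6. Technical Details

The following known results are used.

**(F1)** (Stahl [14].) For symmetric $H$ and $X$, there is a finite positive measure $\mu_{H,X}$ on $[\lambda_{\min}(X),\lambda_{\max}(X)]$ such that $\operatorname{tr}e^{H+sX}=\int e^{sx}\mu_{H,X}(dx)$ for all real $s$. Its mass is $\operatorname{tr}e^H$ and its first moment is $\operatorname{tr}(Xe^H)$.

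**(F2)** ([3], Section IX.3.) For a complex square matrix $Q$, $\|e^Q\|_F\le\|e^{(Q+Q^*)/2}\|_F$. For symmetric $H$ and $X$, $\operatorname{tr}e^{H+X}\le\operatorname{tr}(e^He^X)$.

**(F3)** ([4, 15].) Let $g$ be a standard normal vector. For symmetric $X_j$, $E\lambda_{\max}(\sum_jg_jX_j)\le(2\|\sum_jX_j^2\|\log d)^{1/2}$. If $f$ is $\tau$-Lipschitz, then $\log Ee^{f(g)-Ef(g)}\le\tau^2/2$ and $\operatorname{Var}f(g)\le\tau^2$.

**(F4)** ([4], Chapter 4.) Let $\operatorname{Ent}(U)=E(U\log U)-EU\log EU$. For a positive bounded function $U$ of independent variables, $\operatorname{Ent}(U)\le\sum_iE\operatorname{Ent}_i(U)$. The subscript $i$ denotes integration over the $i$-th variable only.

### 6.1. Auxiliary Lemmas for Exponential Traces

The first lemma bounds a third derivative by a quadratic form in first derivatives.

**Lemma 1.** *Let $B\succeq0$, and let $D$ be the derivative of $s\mapsto e^{(H+sB)/2}$ at zero. Then*
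$$
0\le\partial_B^3\operatorname{tr}e^H\le6\operatorname{tr}(DBD).
$$

**Proof:** The lower bound follows from (F1). For the upper bound, take $H=\operatorname{diag}(h_1,\ldots,h_d)$ and $f(x)=e^{x/2}$. Square brackets denote divided differences. For a function $k$ of three variables, put
$$
\langle k\rangle_B=\sum_{i,j,l}k(h_i,h_j,h_l)B_{ij}B_{jl}B_{li}.
$$
The formulas for derivatives of matrix functions ([3], Chapter V) give $D_{ij}=f[h_i,h_j]B_{ij}$ and, for entire $F$,
$$
\frac{d^2}{ds^2}\operatorname{tr}\{BF(H+sB)\}\Big|_{s=0}=2\langle F[\cdot,\cdot,\cdot]\rangle_B. \tag{4}
$$
In particular, $\partial_B^3\operatorname{tr}e^H=2\langle(f^2)[\cdot,\cdot,\cdot]\rangle_B$.

Let $Q_b=f[a,b]f[b,c]$, and define $Q_a$ and $Q_c$ by cyclic permutation of $(a,b,c)$. Each of the three satisfies $\langle Q\rangle_B=\operatorname{tr}(DBD)$. The Leibniz rule applied to $f\cdot(1/f)=1$ yields
$$
\Theta:=f(a)f(b)f(c)\,(1/f)[a,b,c]=Q_b-f(b)f[a,b,c].
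$$
Since $\Theta$ is symmetric, this identity also holds with $a$ or $c$ in the role of $b$. The Leibniz rule applied to $f^2$ then gives
$$
(f^2)[a,b,c]=\{f(a)+f(c)\}f[a,b,c]+Q_b=Q_a+Q_b+Q_c-2\Theta .
$$
Hence $\partial_B^3\operatorname{tr}e^H=6\operatorname{tr}(DBD)-4\langle\Theta\rangle_B$.

Finally, let $\tilde B=e^{H/4}Be^{H/4}\succeq0$. By (4) and (F1),
$$
\langle\Theta\rangle_B=\langle(1/f)[\cdot,\cdot,\cdot]\rangle_{\tilde B}=-\frac{d^3}{ds^3}\operatorname{tr}e^{-(H+s\tilde B)/2}\Big|_{s=0}\ge0. \qquad\square
$$

Now consider the setting of Theorem 1. Regard $V(g)=e^{(A+G)/2}$ as an element of the Hilbert space of square integrable matrix functions of $g\in\mathbb R^m$. Expand it in orthonormal Hermite polynomials as $V=\sum_kV_k\psi_k(g)$, where $k\in\{0,1,\ldots\}^m$ and the $V_k$ are symmetric matrices. By Parseval's identity, $\sum_k\|V_k\|_F^2=T$, where $T=E\operatorname{tr}e^{A+G}$. Define a random vector $N=(N_1,\ldots,N_m)$ by
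$$
\Pr(N=k)=\|V_k\|_F^2/T,
$$
and put $N(J)=\sum_{j\in J}N_j$. This construction is suggested by the Fock space representation of a Poisson variable as a Gaussian variable plus a number operator [8].

**Lemma 2.** *Under the conditions of Theorem 1,*
$$
\sum_jv_jE\,\partial_{B_j}^3\operatorname{tr}e^{A+G}\le6T\,E\Big\|\sum_jN_jB_j\Big\|. \tag{5}
$$
*Moreover, for every $J\subset\{1,\ldots,m\}$,*
$$
\log E\,2^{N(J)}\le\Big(L\Big\|\sum_{j\in J}v_jB_j^2\Big\|\Big)^{1/2}+\frac L4. \tag{6}
$$

**Proof:** The function $V$ is entire on $\mathbb C^m$, and it and its derivatives grow at most exponentially. Its Hermite series may therefore be differentiated termwise, which gives $\partial_jV=\sum_kk_j^{1/2}V_k\psi_{k-e_j}$. By Lemma 1 and orthogonality, the left side of (5) is at most
$$
6\sum_jE\operatorname{tr}(\partial_jV\,B_j\,\partial_jV)=6\sum_k\operatorname{tr}\Big\{V_k\Big(\sum_jk_jB_j\Big)V_k\Big\}.
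$$
This proves (5).

For (6), let $\zeta_j$, $j\in J$, be standard complex normal variables with $E|\zeta_j|^2=1$, independent of each other and of $g$. Let $\zeta_j=0$ for $j\notin J$. With $\alpha$ ranging over multi-indices supported in $J$,
$$
T\,E\,2^{N(J)}=\sum_\alpha\sum_k\binom k\alpha\|V_k\|_F^2=\sum_\alpha\frac{E\|\partial^\alpha V(g)\|_F^2}{\alpha!}=E\|V(g+\zeta)\|_F^2 .
$$
The last equality uses the Taylor series of $V$ at $g$ and the relation $E(\zeta^\alpha\bar\zeta^{\alpha'})=\alpha!\,\mathbf 1(\alpha=\alpha')$.

Let $G'=\sum_{j\in J}v_j^{1/2}\operatorname{Re}(\zeta_j)B_j$. By (F2),
$$
\|V(g+\zeta)\|_F^2\le\operatorname{tr}e^{A+G+G'}\le e^{\lambda_{\max}(G')}\operatorname{tr}e^{A+G}.
$$
Independence gives $E\,2^{N(J)}\le Ee^{\lambda_{\max}(G')}$. Each $\operatorname{Re}\zeta_j$ has variance $1/2$, so by (3), $\lambda_{\max}(G')$ is an $(L/2)^{1/2}$-Lipschitz function of a standard normal vector. Now (6) follows from (F3). $\square$

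The next lemma supplies the family for the union bound. Its important feature is that all scales $\ell$ share a single budget.

**Lemma 3.** *Let $P_1,\ldots,P_m\succeq0$ satisfy $\|P_j\|\le1$ and $\operatorname{tr}P_j\le r$. There are families $\mathcal W_{\ell,h}$, indexed by integers $\ell,h\ge0$, of positive semidefinite matrices of trace at most one, with $|\mathcal W_{\ell,h}|\le2^\ell(4md)^h$ and the following property. For every unit vector $u$ there are integers $h_\ell$ and matrices $w_\ell\in\mathcal W_{\ell,h_\ell}$ such that $\sum_{\ell\ge0}4^{-\ell}h_\ell\le22\theta$ and, for all $j$ and $\ell$,*
$$
u^\top P_ju>4^{-\ell-1}\quad\Longrightarrow\quad\operatorname{tr}(w_\ell P_j)\ge4^{-\ell-3}. \tag{7}
$$

**Proof:** Fix $u$. One of two procedures is run through the levels $\ell=0,1,\ldots$, carrying its state from each level to the next. Let $s_\ell$ be the number of moves made at level $\ell$.

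*Case $r\le L$ (perceptron updates).* Start from the vector $y=0$. At level $\ell$, put $a=2^{-\ell-2}$. Suppose that $|P_j^{1/2}(u-y)|>a$ for some $j$. Since $\operatorname{tr}P_j\le r$, some member $z$ of a fixed orthonormal eigenbasis of $P_j$ satisfies $|z^\top(u-y)|>ar^{-1/2}$. Replace $y$ by $y\pm ar^{-1/2}z$, with the sign of $z^\top(u-y)$. This decreases $|u-y|^2$ by at least $a^2/r$. Repeat until no such $j$ remains.

Initially $|u-y|^2=1$, so $\sum_\ell4^{-\ell}s_\ell\le16r$, and $|y|\le2$ throughout. At the end of level $\ell$, set $w_\ell=yy^\top/4$. If $|P_j^{1/2}u|>2a$, then $|P_j^{1/2}y|>a$, which gives (7).

*Case $r>L$ (matrix exponentiated updates, as in [18]).* Start from the matrix $S=0$, and write $w=e^S/\operatorname{tr}e^S$. At level $\ell$, put $c=4^{-\ell-1}$. While some $j$ has $u^\top P_ju>c$ and $\operatorname{tr}(wP_j)<c/4$, replace $S$ by $S+P_j$.

The potential $\log\operatorname{tr}e^S-u^\top Su$ is nonnegative and starts at $\log d$. By (F2) and $e^{P_j}\preceq I+(e-1)P_j$, each move changes it by at most $(e-1)c/4-c\le-c/2$. Hence $\sum_\ell4^{-\ell}s_\ell\le8L$. The value $w_\ell$ of $w$ at the end of level $\ell$ satisfies (7).

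In either case, put $h_\ell=s_0+\cdots+s_\ell$. Then $\sum_\ell4^{-\ell}h_\ell=(4/3)\sum_\ell4^{-\ell}s_\ell\le22\theta$. The matrix $w_\ell$ is determined by $(s_0,\ldots,s_\ell)$ and the list of moves, and each move has at most $2md$ possibilities. Let $\mathcal W_{\ell,h}$ consist of all $w_\ell$ that arise from some $u$ with $h_\ell=h$. Its size is at most $\binom{h+\ell}{\ell}(2md)^h\le2^\ell(4md)^h$. $\square$

The last lemma of this subsection passes from Gaussian to general weights. It relies on Theorem 1, whose proof uses only Lemmas 1–3.

**Lemma 4.** *Assume the conditions of Theorem 1, with $R\le1/16$. Let $\xi_1,\ldots,\xi_m$ be independent and satisfy*
$$
\left|\log Ee^{x\xi_j}-v_jx^2/2\right|\le v_jx^3,\qquad0\le x\le R. \tag{8}
$$
*Then $\big|\log E\operatorname{tr}e^{A+\sum_j\xi_jB_j}-\log E\operatorname{tr}e^{A+G}\big|\le C\theta RL$.*

**Proof:** Let $e_3(y)=e^y-1-y-y^2/2$. For $0\le y\le1$, $y^3/8\le\pm e_3(\pm y)\le y^3/4$. For $0\le t\le1/2$, let the $K_j(t)$ be Poisson variables with means $tv_j/256$, independent of each other and of $g$. Define
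$$
\eta_j^\pm(t)=\{(1-t)v_j\}^{1/2}g_j\pm16\{K_j(t)-EK_j(t)\}.
$$
Put $H_t^\pm=A+\sum_j\eta_j^\pm(t)B_j$ and $T^\pm(t)=E\operatorname{tr}e^{H_t^\pm}$, so that $T^\pm(0)=E\operatorname{tr}e^{A+G}$. One has
$$
\log Ee^{x\eta_j^\pm(t)}=\frac{v_jx^2}2+\frac{tv_j}{256}\,e_3(\pm16x).
$$
By (8), on $[0,R]$ the moment generating function of $\xi_j$ lies between those of $\eta_j^-(1/2)$ and $\eta_j^+(1/2)$. By (F1), $E\operatorname{tr}e^{H+\xi_jB_j}=\int Ee^{x\xi_j}\mu_{H,B_j}(dx)$ for fixed $H$, and the measure is supported in $[0,R]$. Replacing one weight at a time therefore gives
$$
T^-(1/2)\le E\operatorname{tr}e^{A+\sum_j\xi_jB_j}\le T^+(1/2).
$$

Next, let $\varphi_j(s)=\operatorname{tr}e^{H_t^\pm+sB_j}$. Differentiating the Gaussian variances and the Poisson means gives
$$
\frac{d}{dt}T^\pm(t)=\sum_jv_jE\left[\frac{\varphi_j(\pm16)-\varphi_j(0)\mp16\varphi_j'(0)}{256}-\frac{\varphi_j''(0)}2\right].
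$$
By (F1), the bracket equals $256^{-1}\int e_3(\pm16x)\,\mu_{H_t^\pm,B_j}(dx)$, which is at most $4\varphi_j'''(0)$ in absolute value. Condition on the Poisson variables, absorb them into $A$, and apply Theorem 1 with weights $(1-t)v_j\ge v_j/2$. This yields $|dT^\pm/dt|\le C\theta RL\,T^\pm(t)$. Integration over $[0,1/2]$ completes the proof. $\square$

### 6.2. Proofs of Results in Section 3

**Proof of Theorem 1:** The lower bound is part of Lemma 1. For the upper bound, the number of terms is first reduced. Put $\tau_j=E\,\partial_{B_j}^3\operatorname{tr}e^{A+G}$. The pairs $(B_j\otimes B_j,\tau_j)$ lie in a linear space of dimension at most $\{d(d+1)/2\}^2+1\le d^4$. By Carathéodory's theorem for cones, there are nonnegative weights, at most $d^4$ of them nonzero, that give the same values of $\sum_jv_jB_j\otimes B_j$ and $\sum_jv_j\tau_j$. The first sum determines the law of $G$ and the left side of (3). It may thus be assumed that $m\le d^4$, and then $\log(8md)\le5L$.

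Apply Lemma 3 to $P_j=B_j/R$. For $w\in\mathcal W_{\ell,h}$, let $J(w,\ell)=\{j:\operatorname{tr}(wB_j)\ge4^{-\ell-3}R\}$. For any unit vector $u$,
$$
\sum_{j\in J(w,\ell)}v_ju^\top B_j^2u\le R\sum_{j\in J(w,\ell)}v_ju^\top B_ju\le4^{\ell+3}\sum_jv_j\operatorname{tr}(wB_j)\,u^\top B_ju\le4^{\ell+3}L.
$$
The last step uses the Cauchy–Schwarz inequality and (3), extended to $w$ as in (2). Hence (6) gives $E\,2^{N(J(w,\ell))}\le\exp(9\cdot2^\ell L)$.

The union bound is expressed through the variable
$$
\Xi=\sum_{\ell,h\ge0}\ \sum_{w\in\mathcal W_{\ell,h}}4^{-\ell}(8md)^{-h}\exp(-9\cdot2^\ell L)\,2^{N(J(w,\ell))}.
$$
It satisfies $E\Xi\le\sum_{\ell,h}2^{-\ell-h}=4$. Each summand is at most $\Xi$, and $\ell\log4\le2^\ell L$. Thus, simultaneously for all $\ell$, $h$, and $w\in\mathcal W_{\ell,h}$,
$$
N(J(w,\ell))\log2\le\log(1+\Xi)+10\cdot2^\ell L+5hL. \tag{9}
$$

Now let $u$ be any unit vector, with $w_\ell$ and $h_\ell$ as in Lemma 3. Each positive value $u^\top P_ju$ lies in one interval $(4^{-\ell-1},4^{-\ell}]$, and then $j\in J(w_\ell,\ell)$ by (7). Therefore (9) gives
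$$
\sum_jN_j\,u^\top P_ju\le\sum_{\ell\ge0}4^{-\ell}N(J(w_\ell,\ell))\le\frac{(4/3)\log(1+\Xi)+20L+110\,\theta L}{\log2}.
$$
The right side does not depend on $u$, and $E\log(1+\Xi)\le\log5$. It follows that $E\|\sum_jN_jB_j\|\le200\,\theta RL$. Substitution into (5) proves the theorem. $\square$

**Proof of Theorem 2:** By continuity it suffices to take $\beta<\beta_0$. After rescaling, $\beta=1$, $R\le1/16$, and $\sigma_*^2<L$.

*RW design.* Discard null terms and rescale each pair $(\xi_i,B_i)$ so that the essential supremum of $|\xi_i|$ is one. Then $\|B_i\|\le R$, $\operatorname{tr}B_i\le rR$, and (3) holds with $v_i=E\xi_i^2\le1$. Every moment is bounded by the variance times a power of the envelope, that is, $E|\xi_i|^\nu\le v_i$ for $\nu\ge2$. For $0\le x\le1/16$, it follows that $y=Ee^{x\xi_i}-1$ satisfies
$$
|y-v_ix^2/2|\le v_ix^3/4,\qquad0\le y-\log(1+y)\le v_ix^4/2.
$$
Thus (8) holds. Since $A+G$ has the law of $Z$, Lemma 4 gives the result.

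*ID design.* The law of $W_1$ can be approximated by finitely supported laws on its compact support. This preserves A2 and A3, and $\sigma_*$ and both expected traces converge. Assume therefore that $W_1$ takes the values $X_1,\ldots,X_m$ with probabilities $q_1,\ldots,q_m$. Extend $W_1,W_2,\ldots$ to an infinite independent sequence, and put $T_k=E\operatorname{tr}\exp(A+W_1+\cdots+W_k)$. Let $K$ be an independent Poisson variable with mean $n$.

The sum $A+\sum_{i\le K}W_i$ has the law of $EY+\sum_j\xi_jB_j$, where $B_j=|X_j|$. Here the $\xi_j$ are independent, and each is, up to sign, a centered Poisson variable of variance $v_j=nq_j$. Conditions (3) and (8) hold, so Lemma 4 gives
$$
\left|\log ET_K-\log E\operatorname{tr}e^{EY+G}\right|\le C\theta RL. \tag{10}
$$

Comparing covariances shows that $EY+G$ has the law of $Z+g_0n^{1/2}EW_1$, with $g_0$ an independent standard normal variable. Also, $n^{1/2}\|EW_1\|\le\sigma_*$. Using Jensen's inequality for the lower bound,
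$$
1\le\frac{E\operatorname{tr}e^{EY+G}}{E\operatorname{tr}e^Z}\le Ee^{\sigma_*|g_0|}\le2e^{\sigma_*^2/2}. \tag{11}
$$

It remains to compare $ET_K$ with $T_n=E\operatorname{tr}e^Y$. Let $a=2\,\|E|W_1|\|$. Then $a\le1/8$, and $an^{1/2}\le2\sigma_*$ by semidefiniteness. For any $H$, (F1) gives
$$
\left|\operatorname{tr}e^{H+W_1}-\operatorname{tr}e^H\right|\le e^R\operatorname{tr}(e^H|W_1|).
$$
Hence $|T_{k+1}/T_k-1|\le e^Ra/2$, and so $|\log T_k-\log T_n|\le a|k-n|$. Since $E|K-n|\le n^{1/2}$ and $Ee^{\pm a(K-n)}\le e^{a^2n}$,
$$
e^{-2\sigma_*}\le ET_K/T_n\le2e^{4\sigma_*^2}. \tag{12}
$$
Combining (10)–(12) completes the proof. $\square$

### 6.3. Auxiliary Lemma for Extreme Eigenvalues

Let $F_\beta(H)=\beta^{-1}\log\operatorname{tr}e^{\beta H}$, so that
$$
0\le F_\beta(H)-\lambda_{\max}(H)\le L/\beta. \tag{13}
$$

**Lemma 5.** *Under assumptions A1 and A2, if $\beta R\le1/16$ and $|s|\le1/(2R)$, then*
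$$
\log E\exp\left[s\{F_\beta(Y)-EF_\beta(Y)\}\right]\le17\sigma_*^2s^2.
$$

**Proof:** Rescale so that $\beta=1$, and write $F=F_1(Y)$. Let $\rho$ and $\rho_i$ be $e^Y$ and $e^{Y-W_i}$, each normalized to have trace one. By (F1),
$$
F-F_1(Y-W_i)=\log\int e^x\bar\mu(dx),
$$
where $\bar\mu$ is a probability measure on $[0,R]$ or on $[-R,0]$ with mean $\operatorname{tr}(\rho_iW_i)$. Use $e^x-1\le2x$ in the first case and Jensen's inequality in the second. Either way, the difference is at most $\min\{R,\,2|\operatorname{tr}(\rho_iW_i)|\}$ in absolute value. Hence
$$
\operatorname{Var}_i(F)\le4E_i\{\operatorname{tr}(\rho_iW_i)\}^2 .
$$

Under an ID design, the right side is at most $4\sigma_*^2/n$ by (2). Under an RW design, $\operatorname{tr}(\rho_iB_i)$ is the mean of the normalized measure $\mu_{Y-W_i,B_i}$. Likewise, $\operatorname{tr}(\rho B_i)$ is its mean after reweighting by $e^{\xi_ix}\in[e^{-R},e^R]$. Thus $\operatorname{tr}(\rho_iB_i)\le e^{2R}\operatorname{tr}(\rho B_i)$, and (2) applies to each realized value $w$ of $\rho$. In both designs, $\sum_i\operatorname{Var}_i(F)\le6\sigma_*^2$ almost surely.

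As a function of $W_i$, $F$ varies by at most $2R$. By Jensen's inequality and the mean value theorem,
$$
\operatorname{Ent}_i(e^{sF})\le\operatorname{Cov}_i(sF,e^{sF})\le s^2e^{2|s|R}\operatorname{Var}_i(F)\,E_ie^{sF}.
$$
Since $\operatorname{Var}_i(F)$ does not depend on $W_i$, (F4) gives $\operatorname{Ent}(e^{sF})\le17\sigma_*^2s^2Ee^{sF}$. Equivalently, the derivative of $s^{-1}\log Ee^{s(F-EF)}$ is at most $17\sigma_*^2$. This function vanishes at zero, and integration proves the claim for both signs of $s$. $\square$

### 6.4. Proofs of Results in Section 4

**Proof of Theorem 3:** Take $\beta=\beta_0$. Then $L/\beta\le16RL+\sigma_*L^{1/2}$ and $\beta\sigma_*^2\le\sigma_*L^{1/2}$. Jensen's inequality and Lemma 5 with $s=\beta$ give
$$
0\le\beta^{-1}\log E\operatorname{tr}e^{\beta Y}-EF_\beta(Y)\le17\beta\sigma_*^2.
$$
The gradient of $F_\beta$ is positive semidefinite with trace one. By (2), $F_\beta(Z)$ is therefore a $\sigma_*$-Lipschitz function of a standard normal vector, and (F3) gives the same display with $Z$ in place of $Y$. Theorem 2 now yields
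$$
|EF_\beta(Y)-EF_\beta(Z)|\le C\left(\sigma_*L^{1/2}+\theta RL\right).
$$
Together with (13), this proves the first claim. By Lemma 5 and Chernoff's bound, $|F_\beta(Y)-EF_\beta(Y)|\le C(\sigma_*t^{1/2}+Rt)$ with probability at least $1-2e^{-t}$. This proves the second claim.

The assumptions also hold for $-Y$, which gives the statements for $\lambda_{\min}$. For the norm, write $\|Y\|=\max_\pm\lambda_{\max}(\pm Y)$. By (F3), $0\le E\|Z\|-\max_\pm E\lambda_{\max}(\pm Z)\le2\sigma_*$. The tail bounds for $\pm Y$, applied with $t+\log2$, give the tail bound for $\|Y\|$. Integrating it gives the bound for expectations. $\square$

**Proof of Theorem 4:** (i) Fix $\varepsilon\in(0,1/8]$, and put $q=\varepsilon L/d$ and $b=\{2\log(1/\varepsilon)\}^{-1}$. Let
$$
Y=\sum_{i,j=1}^d(\delta_{ij}-q)\,e_ie_i^\top,
$$
where the $\delta_{ij}$ are independent Bernoulli variables with mean $q$. One may take $R=r=1$, and $\sigma_*^2\le\varepsilon L$. By (F3), $E\lambda_{\max}(Z)\le(2\varepsilon)^{1/2}L$. For large $d$, the integer $k=\lceil bL\rceil$ is at most $L$, and
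$$
\Pr\Big(\sum_j\delta_{ij}=k\Big)\ge(dq/k)^k(1-q)^d\ge\varepsilon^ke^{-2\varepsilon L}\ge\varepsilon e^{-3L/4}.
$$
The $d$ row sums are independent, so with probability tending to one some row sum is at least $bL$. Since $\lambda_{\max}(Y)\ge-\varepsilon L$ always,
$$
\Delta-K\sigma_*L^{1/2}\ge\left\{b-\varepsilon-(2^{1/2}+K)\varepsilon^{1/2}-o(1)\right\}L.
$$
For small $\varepsilon$ and large $d$, this exceeds $bL/2$.

(ii) Let $x_i$ be uniform on $\{-1,1\}^d$, and take $W_i=x_ix_i^\top/n$, $A=0$, and $d/n\to\gamma$ with $d\to\infty$. Then $R=d/n$, $\sigma^2=(d-1)/n$, and $\sigma_*^2\le3/n$. The Marchenko–Pastur law and Fatou's lemma give $\liminf E\lambda_{\max}(Y)\ge(1+\gamma^{1/2})^2$. The matrix $n^{1/2}(Z-I)$ has zero diagonal and independent standard normal entries above it. The classical bound for such matrices gives $E\lambda_{\max}(Z)\le1+2(d/n)^{1/2}$. Hence $\liminf\Delta\ge\gamma$. $\square$

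**Proof of Corollary 1:** Apply Theorem 3 to $W_i=x_ix_i^\top/n$, with $R=M/n$, $r=1$, and $\sigma_*=\kappa n^{-1/2}$. $\square$

**Proof of Corollary 2:** Let $m=n^{10}$, and let $P'$ be the empirical law of $m$ independent copies $x_1',\ldots,x_m'$ of $x$. Define $\Sigma'$, $\hat\Sigma'$, $\kappa'$, and $\Gamma'$ from $P'$, where $\hat\Sigma'$ uses $n$ draws from $P'$. Since $P'$ lives in a space of dimension at most $m$, Corollary 1 applies conditionally on $P'$ with $A=-\Sigma'$. Taking expectations,
$$
\left|E\|\hat\Sigma'-\Sigma'\|-n^{-1/2}E\|\Gamma'\|\right|\le C\left\{E\kappa'\left(\frac{\log n}n\right)^{1/2}+\frac{M\log n}n\right\}.
$$
It suffices to show that each primed quantity can be replaced by the unprimed one at a cost of $CM/n$.

First, $E\|\Sigma'-\Sigma\|_F\le Mm^{-1/2}$. The $n$ resampled indices are distinct except with probability at most $n^2/m$, and in that case the resample has the original law. Hence $E\|\hat\Sigma'-\Sigma'\|$ and $E\|\hat\Sigma-\Sigma\|$ differ by at most $M(m^{-1/2}+n^2/m)$.

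Second, $\kappa'^2\le\kappa^2+\|m^{-1}\sum_i(x_i')^{\otimes4}-Ex^{\otimes4}\|_F$. Hence $E\kappa'\le\kappa+Mm^{-1/4}$.

Third, $\Gamma'$ may be represented as $m^{-1/2}\sum_ig_i(x_i'\otimes x_i'-\Sigma')$. Replacing $\Sigma'$ by $\Sigma$ changes its expected norm by at most $Mm^{-1/2}$. The resulting operator $S$ is a normalized sum of $m$ independent centered terms, each with the covariance of $\Gamma$ and with third Frobenius moment at most $CM^3$. To compare $S$ with $\Gamma$, put $q=2n$ and
$$
f(X)=\{(M/q)^q+\operatorname{tr}X^q\}^{1/q}.
$$
Since $\operatorname{tr}X^q\le\|X\|^{q-2}\|X\|_F^2$, one has $0\le f(X)-\|X\|\le(M+2\|X\|_F)/q$. By Hölder's inequality for Schatten norms, for $k\le3$ the $k$-th derivative of $f^q$ in a direction $H$ is bounded by $q^kf^{q-k}\|H\|_F^k$. The chain rule and $f\ge M/q$ then bound the third derivative of $f$ by $6q^4M^{-2}\|H\|_F^3$. Replacing the $m$ terms of $S$ one at a time by Gaussian terms gives
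$$
|Ef(S)-Ef(\Gamma)|\le Cq^4Mm^{-1/2}\le CM/n.
$$
As $E\|S\|_F$ and $E\|\Gamma\|_F$ are at most $M$, it follows that $|E\|\Gamma'\|-E\|\Gamma\||\le CM/n$. $\square$

## References

[1] S. Aaronson, Limitations of quantum advice and one-way communication, Theory Comput. 1 (2005) 1–28.

[2] A. S. Bandeira, M. T. Boedihardjo, R. van Handel, Matrix concentration inequalities and free probability, Invent. Math. 234 (2023) 419–487.

[3] R. Bhatia, Matrix Analysis, Springer, New York, 1997.

[4] S. Boucheron, G. Lugosi, P. Massart, Concentration Inequalities, Oxford University Press, Oxford, 2013.

[5] T. Brailovskaya, R. van Handel, Universality and sharp matrix concentration inequalities, Geom. Funct. Anal. 34 (2024) 1734–1838.

[6] V. Chernozhukov, D. Chetverikov, K. Kato, Y. Koike, Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions, arXiv:2611.21474 (2026).

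[7] Z. Gao, W. Zhang, Cubic-root Gaussian approximation under unrestricted covariance, arXiv:2608.30221 (2026).

[8] R. L. Hudson, K. R. Parthasarathy, Quantum Ito's formula and stochastic evolutions, Comm. Math. Phys. 93 (1984) 301–323.

[9] V. Koltchinskii, K. Lounici, Concentration inequalities and moment bounds for sample covariance operators, Bernoulli 23 (2017) 110–133.

[10] M. E. Lopes, R. Masini, High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance, arXiv:2611.17923 (2026).

[11] R. I. Oliveira, Sums of random Hermitian matrices and an inequality by Rudelson, Electron. Commun. Probab. 15 (2010) 203–212.

[12] A. Petersen, Mean and covariance estimation for discretely observed high-dimensional functional data: rates of convergence and division of observational regimes, arXiv preprint (2024).

[13] M. Rudelson, Random vectors in the isotropic position, J. Funct. Anal. 164 (1999) 60–72.

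[14] H. R. Stahl, Proof of the BMV conjecture, Acta Math. 211 (2013) 255–290.

[15] J. A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12 (2012) 389–434.

[16] J. A. Tropp, Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix, arXiv preprint (2025).

[17] J. A. Tropp, Comparison theorems for the extreme eigenvalues of a random symmetric matrix, arXiv preprint (2026).

[18] K. Tsuda, G. Rätsch, M. K. Warmuth, Matrix exponentiated gradient updates for on-line learning and Bregman projection, J. Mach. Learn. Res. 6 (2005) 995–1018.

[19] T. Zhang, Covering number bounds of certain regularized linear function classes, J. Mach. Learn. Res. 2 (2002) 527–550.
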